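\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\ulambda{\underline\lambda}
\def\dist{\operatorname{dist}}
\def\spn{\operatorname{span}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}
\title[Positive Exponents without Absolutely Continuous Measures]
{Positive Lyapunov Exponents without Absolutely Continuous Invariant
Measures for Rational Maps in Higher Dimensions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimension one, a positive Lyapunov exponent on a set of positive
Lebesgue or conformal measure yields an absolutely continuous invariant
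probability measure. We show that in higher dimensions this fails even
for algebraic maps. In every dimension $k\ge15$ we construct a real
analytic, algebraic self-map of a closed manifold with all lower Lyapunov
exponents positive almost everywhere, and with no physical or absolutely
continuous invariant measure. Thus Viana's conjecture is false for
analytic maps. We also give a rational self-map of $(\PP^1(\C))^{10}$
with all lower exponents positive on an invariant set of positive volume
which carries no absolutely continuous invariant probability measure.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

For one-dimensional maps, the existence of an absolutely continuous
invariant probability measure (acip) can be read off from the growth of
derivatives along typical orbits. Keller \cite{K} proved that a smooth
multimodal map with negative Schwarzian derivative has an acip if its
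Lyapunov exponent is positive on a set of positive Lebesgue measure.
Bruin and Todd \cite{BT} proved the same for conformal measures of
polynomials with dendrite Julia sets, by lifting the measure to a Markov
extension; see \cite{Do} for related results on all rational maps of the
sphere. They proposed extending their work to higher dimensions, and
singled out the existence of the acip as the hard part. For a map $F$ in
any dimension, the counterpart of their hypothesis is that
\[
\ulambda(x):=\liminf_{t\to\infty}\frac1t\log\|DF^t(x)^{-1}\|^{-1}>0,
\]
so that all tangent vectors at $x$ grow exponentially.

For Lebesgue measure this is the expanding case of a conjecture of Viana
\cite{V}: a smooth map with only non-zero Lyapunov exponents almost
everywhere should have a physical measure. (An invariant probability
measure is \emph{physical} if it is the limit of the empirical measures
of a positive volume set of points.) An acip exists under the stronger
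assumption that the Birkhoff averages of $\log\|DF^{-1}\|^{-1}$ stay
positive, together with slow recurrence to the critical set, see
\cite{ABV,Pi,ADL}. The conjecture holds for $C^\infty$ surface
diffeomorphisms \cite{Bur,BCS}, and a version with a weaker conclusion
holds for $C^\infty$ diffeomorphisms in all dimensions \cite{BB}. Very
recently a smooth counterexample, with a three-dimensional
centre-unstable bundle, was given in \cite{X}. This leaves the question
for analytic maps, and in particular for rational maps, which is where
the problem of \cite{BT} lies. Analyticity does change the answer to
closely related questions: piecewise $C^r$ expanding maps of the plane
need not have an acip \cite{Ts2}, but piecewise analytic ones always do
\cite{Buz,Ts1}.

In this paper we show that neither analyticity nor algebraicity rescues
the one-dimensional theorem. We treat the two basic conformal measures of
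a complex rational map. (A measure $m$ is \emph{$\delta$--conformal} if
$m(F(A))=\int_A|\det DF|^\delta\,dm$ whenever $F|_A$ is injective.) The
first is Lebesgue measure on an invariant real torus, which is
$1$--conformal for the restriction of $F$. For each $k\ge15$ we construct
a rational map of $(\PP^1)^k$ which is holomorphic near the torus
$\{|z_1|=\dots=|z_k|=1\}$ and preserves it. On the torus there is a
trapping region without critical points in which almost every point has
$\ulambda\ge1$ and divergent time averages (Theorem~\ref{thm:torus}).
This gives a real analytic counterexample to Viana's conjecture on a
closed manifold (Corollary~\ref{cor:viana}). The second measure is
volume, which is $2$--conformal. We write down a rational map of
$(\PP^1)^{10}$, with rational coefficients, such that $\ulambda\ge1$ on
an invariant set of positive volume carrying no acip
(Theorem~\ref{thm:volume}). We know of no earlier analytic examples of
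either kind.

In both examples the coordinates take turns. For a long time two of them
are strongly expanded while the others keep time, and then the roles are
passed on. On the torus, time is kept by a heteroclinic cycle with cyclic
symmetry, cf.\ \cite{GH}, and averages diverge as in Bowen's example
\cite{Ta}. That exchanging directions shares out the expansion among them
is the idea behind the Ma\~n\'e--Bochi theorem \cite{Bo}. The difficulty
is that the exchange has to be exact up to exponentially small errors. In
an analytic map there are no cut-off functions, so a coordinate which
influences another somewhere does so almost everywhere, and one such
influence at the wrong moment can create a direction which misses every
turn. Our main point is that the unavoidable influences can be arranged
in a nilpotent pattern. For volume we use a different device: time is
kept by integer counters, as in a Minsky machine \cite{Min}, which are
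stored as exponents of monomials.

As in \cite{BT}, our exponents are lower limits, and we do not claim that
the limits exist. We have not tried to minimise the dimensions. In the
second example the orbits accumulate on points of indeterminacy, and we
do not decide the question for volume and holomorphic endomorphisms of
$\PP^k$.

The paper is organised as follows. Section~\ref{sec_construction} defines
the map of the torus and Section~\ref{sec_trap} finds its trapping
region. Section~\ref{sec_typical} describes the orbit of a typical point,
and Section~\ref{sec_lyap} estimates the derivative along it.
Section~\ref{sec_volume}, which is independent of the others, deals with
volume. A family of circle maps used throughout is built in the appendix.

\section{The Construction}\label{sec_construction}

Let $\T=\R/\Z$, and let $|x|$ be the distance from $x\in\T$ to $0$. Each
coordinate will be moved by a circle map from the following family. A
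prime denotes the derivative in $x$.

\begin{lemma}\label{lem:family}
There are $\mu>1$ and $v_1>0$ with the following property. For every
integer $N\ge100$ there are $v\in[4v_1,\frac18]$, an arc $\Delta$ centred
at $\frac12$ of length at most $1/N$, and a real analytic function
$G(x;a,b)$ on $\R^3$, odd in $x$, with $G(x+1;a,b)=G(x;a,b)+N$. The
function $\exp(2\pi iG)$ is rational in $e^{2\pi ix},a,b$, with a
denominator which does not vanish for real $x,a,b$. For $a,b\ge0$ with
$a+b\le1$:
\begin{enumerate}
\item[(a)] $G'\ge\frac14$, and $G'\ge 2N/5$ if $x\in\Delta$ or
$b\ge\frac12$;
\item[(b)] $|G(x;0,0)|\le0.51|x|$ for $x\notin\Delta$, and
$|G(x;a,0)|\le(0.51+0.7a)|x|$ for $|x|\le\frac14$;
\item[(c)] $g:=G(\,\cdot\,;1,0)$ satisfies $g(v)=v$, $g'\le\frac12$ on
$[v-v_1,v+v_1]$, and $g(x)\ge\mu x$ on $[0,v-v_1]$;
\item[(d)] for each $y\in\T$, the sum of $w(x)/G'(x;a,b)$ over the
preimages $x\in\T$ of $y$ is at most $105$. Here $w(x)=N$ if $x$ is
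within $2/N$ of $\{0,\frac12\}$ and $G'(x;a,b)\ge N/4$, and $w(x)=1$
otherwise.
\end{enumerate}
\end{lemma}

We prove this in the appendix. The parameter $(0,0)$ draws everything
outside $\Delta$ towards $0$, the parameter $(1,0)$ pushes points from
$0$ to $\pm v$, and parameters with $b\ge\frac12$ are strongly expanding.
Write
\[
d(x)=\dist(x,\{v,-v\}),\qquad I=\{x\in\T:d(x)\le v_1\}.
\]

{\bf Constants:} Fix $k\ge15$ and put
\[
C_0=2k\cdot105^k,\qquad \rho=2+3\log(2C_0)/\log\mu .
\]
Choose $N$ with $\log N\ge\max\{32\rho^k,100\log(2C_0)\}$, and take
$v,\Delta,G$ from Lemma~\ref{lem:family}. Let $L=1+\max G'$, the maximum
being over the parameters in that lemma, and fix
$\gamma\in(0,\frac1{100})$ with $L^{2\gamma}\le1.1$. Next we take a large
integer $M\ge3$, specified in Section~\ref{sec_lyap}, and last of all a
small $r>0$. The constant in $O_*(\cdot)$ may depend on all choices up to
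and including $M$, but not on $r$, the point or the time.

{\bf Switches:} Let $\beta$ be the polynomial with $\beta(0)=0$,
$\beta(1)=1$ and $\beta'(y)$ proportional to $y^M(1-y)^M$. Then
$\beta(1-y)=1-\beta(y)$, and we may assume
$\beta(\frac14)\le\frac1{100}$. Fix a trigonometric polynomial
$q:\T\to[0,1]$ with $q(0)=0$, $q(\pm v)=1$ and $q\le\frac14$ outside $I$.
(Take a high power of $y(A-y)^j$, normalised, where $y=\sin^2\pi x$ and
$A=(j+1)\sin^2\pi v\ge1$.) Put
\[
\omega(x)=\beta(q(x)),\qquad \theta(x)=\beta(\cos^2\pi x),\qquad
\phi(x)=\beta(1-\cos^{2N^2}\pi x).
\]
These functions take values in $[0,1]$, and
\begin{equation}\label{eq:switch}
\omega\le0.01\text{ off }I,\qquad \theta\le0.01\text{ on }\Delta,\qquad
\phi(x)\ge0.99\text{ if }|x|\ge1/N .
\end{equation}
The functions $\omega$, $1-\theta$, $\phi$ and their derivatives are
$O_*(|x|^M)$, while $1-\omega$ and its derivative are $O_*(d(x)^M)$.

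{\bf The map:} The coordinates of $x\in\T^k$ are indexed modulo $k$. For
each \emph{state} $s\in\Z/k\Z$ we give coordinate $i$ a parameter
$P_i^s(x)\in\R^2$ as follows.
\begin{itemize}
\item Coordinate $s$ is the \emph{clock}, with parameter
$(\theta(x_{s-12}),0)$.
\item Coordinates $s-1,\dots,s-7$ are \emph{held}, with parameter
$(1,0)$.
\item Coordinate $s-10$ is the \emph{driver}, with parameter $(0,1)$.
\item Coordinate $s-8$ is \emph{driven}, with parameter
$(1-\phi(x_{s-10}),\phi(x_{s-10}))$.
\item All other coordinates \emph{rest}, with parameter $(0,0)$.
\end{itemize}
Define $F:\T^k\to\T^k$ by
\begin{equation}\label{eq:F}
F_i(x)=G\Big(x_i;\sum_s\sigma_s(x)P_i^s(x)\Big),\qquad
\sigma_s(x)=(1-\omega(x_s))\prod_{j=1}^6\omega(x_{s-j}).
\end{equation}
The parameters are trigonometric polynomials. So in the variables
$z_i=e^{2\pi ix_i}$, $F$ is a rational map which is holomorphic near the
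torus.

State $s$ is in force when $x_s$ is near $0$ and the six preceding
coordinates are near $\pm v$. It gives way to state $s+1$ as the clock
travels from $0$ to $\pm v$. To describe this passage, let
$\Phi_s:\T^k\to\T^k$ be the map whose $i$--th coordinate is
$G(x_i;a_i,b_i)$, where, with $\omega=\omega(x_s)$,
\begin{equation}\label{eq:table}
\begin{array}{c|c}
i&(a_i,b_i)\\ \hline
s+1&(\omega\,\theta(x_{s-11}),\,0)\\
s&(\theta(x_{s-12}),\,0)\\
s-1,\dots,s-6&(1,\,0)\\
s-7&(1-\omega\,\phi(x_{s-9}),\ \omega\,\phi(x_{s-9}))\\
s-8&(1-\omega)\cdot(1-\phi(x_{s-10}),\ \phi(x_{s-10}))\\
s-9&(0,\,\omega)\\
s-10&(0,\,1-\omega)\\
\text{all other }i&(0,\,0).
\end{array}
\end{equation}
Lemma~\ref{lem:family} applies to all these parameters. Moreover $\Phi_s$
is \emph{triangular}: the coordinates can be ordered so that $(a_i,b_i)$
depends only on coordinates before $i$. In particular
$\det D\Phi_s=\prod_iG'(x_i;a_i,b_i)>0$.

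Let $V_s(x)$ be the largest of the following numbers:
\begin{enumerate}
\item[(V1)] $d(x_{s-j})$ for $1\le j\le6$, and $\dist(x_s,[-v,v])$;
\item[(V2)] $|x_{s-j}|^{1/2}$ for $13\le j\le k-2$;
\item[(V3)] $(|x_s|\,|x_{s-12}|)^{1/2}$ and
$(|x_{s+1}|\,|x_{s-11}|)^{1/2}$;
\item[(V4)] $(|x_{s+1}|\,d(x_s))^{1/2}$;
\item[(V5)] $|x_{s+1}|$.
\end{enumerate}

\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item[(a)] At any $x\in\T^k$, the values of $F$ and $\Phi_s$, and also
their derivatives, differ by $O_*(V_s(x)^M)$. Their $i$--th coordinates
differ by $O_*(V_s(x)^M|x_i|)$.
\item[(b)] If $\eps=\max\{V_s(x),d(x_s)\}\le v/2$, then
$V_{s+1}(x)\le(2/v)^{1/2}\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), call a function negligible if its value and its derivative at
$x$ are $O_*(V_s(x)^M)$. By (V1) and (V5), $\sigma_s-(1-\omega(x_s))$ and
$\sigma_{s+1}-\omega(x_s)$ are negligible. Each remaining $\sigma_{s-j}$
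has a negligible factor: $1-\omega(x_{s-j})$ if $1\le j\le6$,
$\omega(x_{s-13})$ if $7\le j\le12$, and $\omega(x_{s-j-1})$ if
$13\le j\le k-2$. So up to negligible terms the parameter in \eqref{eq:F}
is $(1-\omega)P_i^s+\omega P_i^{s+1}$. This is the entry of
\eqref{eq:table}, except that for $i=s$ there is an extra term
$\omega(x_s)(1-\theta(x_{s-12}))$, which is negligible by (V3). The last
assertion of (a) holds because $G(0;a,b)=0$ for all $a,b$.

For (b), $|x_s|\ge v/2$ and (V3) give $|x_{s-12}|\le2\eps^2/v$. Every
other term of $V_{s+1}(x)$ is at most $\eps$, since $|x_{s+1}|\le\eps$
and $|x_{s+2}|\le\eps^2$.
\end{proof}

\section{The trapping region}\label{sec_trap}

We next show that every orbit which starts with some $V_s$ small
continues to follow the maps $\Phi_s$, with exponentially increasing
accuracy. The factor $\theta$ is what makes this true for every orbit: it
stops the clock if a resting coordinate has failed to leave $\Delta$. Put
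$K=2(2/v)^{1/2}$.

\begin{lemma}\label{lem:step}
Let $r$ be small, $\eps=V_s(x)\le r$ and $x'=F(x)$. Then
\begin{enumerate}
\item[(a)] $|x_i'|\le0.52|x_i|$ if $i$ is in the last row of
\eqref{eq:table} and $x_i\notin\Delta$;
\item[(b)] $|x_i'|\le1.22|x_i|$ for $i=s,s+1$, and
$x_s'=g(x_s)+O_*(\eps^2)$;
\item[(c)] either $V_s(x')\le0.8\eps$, or else $d(x_s')\le\eps$ and
$V_{s+1}(x')\le K\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:family}(b) and \ref{lem:flat}(a) give (a), and also
\begin{equation}\label{eq:growth}
|x_i'|\le(0.52+0.7a_i)|x_i|\qquad\text{for } i=s,s+1.
\end{equation}
Furthermore
\begin{equation}\label{eq:clock}
x_s'=g(x_s)+O_*(|x_s|\,|x_{s-12}|^M)+O_*(\eps^M),
\end{equation}
and (b) follows from (V3).

We claim that at $x'$ the terms (V1)--(V4) of $V_s$ are at most
$0.8\eps$. For $1\le j\le6$ we have
$d(x'_{s-j})\le\frac12d(x_{s-j})+O_*(\eps^3)$. The terms (V2) are covered
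by (a). For (V3), let $i$ be $s$ or $s+1$. If $x_{i-12}\notin\Delta$, the
product $|x_i||x_{i-12}|$ is multiplied by at most $1.22\cdot0.52<0.64$.
If $x_{i-12}\in\Delta$, then $|x'_{i-12}|\le\frac12\le1.02|x_{i-12}|$ and
$a_i\le0.01$, so by \eqref{eq:growth} the product is multiplied by at
most $1.02\cdot0.53<0.64$.

It remains to treat (V4) and $\dist(x_s',[-v,v])$. Suppose first that
$x_s\in I$. Then $|x_{s-12}|\le2\eps^2/v$, so the error in
\eqref{eq:clock} is $O_*(\eps^3)$. On $I$ the map $g$ at least halves
both $d$ and the distance to $[-v,v]$. Hence
$\dist(x_s',[-v,v])\le0.8\eps$ and
$|x'_{s+1}|d(x_s')\le0.61\eps^2+O_*(\eps^4)\le0.64\eps^2$. Suppose now
that $x_s\notin I$, so that $|x_s|<v-v_1$. Then $\omega\le0.01$ and
$|x'_{s+1}|\le0.53|x_{s+1}|$. Since $|x_s|\le|g(x_s)|\le g(v-v_1)<v$,
part (b) gives $x_s'\in[-v,v]$ and $d(x_s')\le1.1d(x_s)$. This proves the
claim.

If also $|x'_{s+1}|\le0.8\eps$, then $V_s(x')\le0.8\eps$. If not, the
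bound on (V4) gives $d(x_s')\le0.8\eps$. As $V_s(x')\le1.22\eps$,
Lemma~\ref{lem:flat}(b) finishes the proof.
\end{proof}

From now on we write $x^t=F^t(x)$.

\begin{proposition}\label{prop:trap}
For small $r$ there is a trigonometric polynomial $R$ on $\T^k$, having
$0$ as a regular value, such that $U=\{R\ge0\}$ is non-empty and
$F(U)\subset\{R>0\}$. For each $x\in U$ there are integers $s(t)$ with
\begin{equation}\label{eq:decay}
V_{s(t)}(x^t)\le r\,0.9^t\qquad\text{for all }t\ge0 .
\end{equation}
Either $s(t+1)=s(t)$, or $s(t+1)=s(t)+1$ and
$d(x^{t+1}_{s(t)})\le r\,0.9^t$.
\end{proposition}

\begin{proof}
Let $V=\min_sV_s$ and suppose $V(x)=V_{s(0)}(x)\le r/(2K)$. Put
$s(t+1)=s(t)$ if the first alternative of Lemma~\ref{lem:step}(c) holds
at $x^t$, and $s(t+1)=s(t)+1$ otherwise. This makes sense as long as
$V_{s(t)}(x^t)\le r$. Just after an increase of $s$ the new clock has
modulus at most $1.22r$, and just after the next increase this coordinate
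has modulus at least $v-r$. By Lemma~\ref{lem:step}(b), increases are
therefore at least $\ell$ steps apart, where $\ell\to\infty$ as $r\to0$.
So for small $r$, by induction,
\[
V_{s(t)}(x^t)\le0.8^t(K/0.8)^{1+t/\ell}V(x)\le2K\,0.9^t\,V(x)
\le r\,0.9^t .
\]
On $\{V\le r/(2K)\}$ put $W(x)=\sup_t0.95^{-t}V(x^t)$. This function is
continuous and $V\le W\le2KV$. With $c=r/(4K)$, the map $F$ sends the
open set $\{W<c\}$ into the compact set $\{W\le0.95c\}$, which contains
the non-empty set $\{V=0\}$. By the theorems of Weierstrass and Sard
there is a trigonometric polynomial $R$, with $0$ as a regular value,
which is positive on $\{W\le0.95c\}$ and negative outside $\{W<c\}$.
\end{proof}

\section{Typical orbits}\label{sec_typical}

All that we need from measure theory is one volume estimate. It loses a
factor $C_0$ at each step, which is harmless because $C_0$ was fixed
before $N$. Call $x\in U$ \emph{exceptional} if for some $i$ the
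coordinate $x_i$ is within $1/N$ of $\{0,\frac12\}$ and
$\partial F_i/\partial x_i(x)\ge N/3$. For small $r$, every point of $U$
with a coordinate in $\Delta$ is exceptional, by
Lemmas~\ref{lem:family}(a) and \ref{lem:flat}(a).

\begin{lemma}\label{lem:volume}
For small $r$, $DF$ is invertible on $U$, and almost every $x\in U$ has
the following properties for all large $t$:
\begin{enumerate}
\item[(a)] at most $t/100$ of the points $x^0,\dots,x^{t-1}$ are
exceptional;
\item[(b)] $|x_i^t|\ge(2C_0)^{-t}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $V_s(x)\le r$, then $DF(x)$ is close to $D\Phi_s(x)$, so
$\|DF(x)^{-1}\|=O_*(1)$. Let $\chi$ be the indicator function of the
exceptional set. We claim that for every $y\in\T^k$,
\begin{equation}\label{eq:transfer}
\sum_{x\in U,\ F(x)=y}\frac{N^{\chi(x)}}{|\det DF(x)|}\le C_0 .
\end{equation}
As $\Phi_s$ is triangular, we can sum over its preimages one coordinate
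at a time, and Lemma~\ref{lem:family}(d) gives
\[
\sum_{\Phi_s(\tilde x)=y}\frac{\prod_iw(\tilde x_i)}
{\det D\Phi_s(\tilde x)}\le105^k .
\]
Suppose $F(x)=y$ and $V_s(x)\le r$. Since $\Phi_s$ is a local
diffeomorphism of a compact manifold, there is $\tilde x$ within
$O_*(r^M)$ of $x$ with $\Phi_s(\tilde x)=y$. For small $r$ we have
$\det DF(x)\ge\frac12\det D\Phi_s(\tilde x)$ and
$N^{\chi(x)}\le\prod_iw(\tilde x_i)$. The bound on $DF(x)^{-1}$ shows
that $F$ is injective on a ball about $x$ whose radius does not depend on
$r$. So different $x$ give different $\tilde x$. Summing over the $k$
values of $s$ proves \eqref{eq:transfer}.

Since $F(U)\subset U$, iterating \eqref{eq:transfer} gives
\[
\int_UN^{\chi(x^0)+\dots+\chi(x^{t-1})}\,\psi(x^t)\,dx
\le C_0^t\int_{\T^k}\psi
\]
for all measurable $\psi\ge0$. Take $\psi=1$ and recall that
$N^{1/100}\ge2C_0$. Then (a) fails at time $t$ on a set of measure at
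most $2^{-t}$. Taking for $\psi$ the indicator of
$\{\min_i|x_i|<(2C_0)^{-t}\}$, we see that (b) fails on a set of measure
at most $2k\,2^{-t}$. Now apply the Borel--Cantelli Lemma.
\end{proof}

Until the end of Section~\ref{sec_lyap} we fix a point $x$ as in
Lemma~\ref{lem:volume}. How large $t$ or $n$ has to be may depend on $x$
and on all the constants.

Suppose that for $t_1\le t<t_2$ we have $|x_i^{t+1}|\le0.52|x_i^t|$
whenever $x_i^t\notin\Delta$. Then this coordinate cannot return to
$\Delta$ after leaving it, and while it is in $\Delta$ the point $x^t$ is
exceptional. So if $t_2$ is large,
\begin{equation}\label{eq:rest}
|x_i^{t_2}|\le0.52^{\,0.99t_2-t_1}.
\end{equation}

It follows that $s(t)\to\infty$. Indeed, suppose $s(t)=n$ for all large
$t$. Then $x^t_{n-11}$ and $x^t_{n-12}$ tend to $0$ by \eqref{eq:rest}.
The clock $x_n^t$ is non-zero and moves by $g$ up to a relative error
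tending to $0$, so it converges to $\pm v$. Then the parameter of
coordinate $n+1$ tends to $(1,0)$. So the non-zero number $|x^t_{n+1}|$
eventually grows at each step, contradicting \eqref{eq:decay}.

For $n>s(0)$, let $\tau_n$ be the first time at which $s(t)=n$ and
$|x_n^t|\ge v/2$. By Lemma~\ref{lem:step}(b) and
Proposition~\ref{prop:trap} this time exists, and
$|x_n^{\tau_n}|\le0.61v$. We divide time into blocks $B_n=Q_n\cup T_n$,
each made of a \emph{quiet} part and a \emph{transit}:
\[
Q_n=\Z\cap[(1+\gamma)\tau_{n-1},(1-\gamma)\tau_n),\qquad
T_n=\Z\cap[(1-\gamma)\tau_n,(1+\gamma)\tau_n).
\]

\begin{lemma}\label{lem:timing}
For large $n$ we have $\frac32\tau_n\le\tau_{n+1}\le\rho\tau_n$, and
hence $\#Q_n\ge0.3\tau_n$. Moreover there is $c>0$, depending only on
$\mu,\rho,\gamma$, such that for large $n$ the following are at most
$e^{-c\tau_n}$:
\begin{enumerate}
\item[(a)] $|x_n^t|$ for $t\in Q_n$;
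\item[(b)] $V_n(x^t)$ for $t\in B_n$;
\item[(c)] $|x^t_{n-9}|$ and $|x^t_{n-11}|$ for $t\in T_n$, and
$|x^t_{n-12}|$ for $t\in B_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_n\le t\le\tau_{n+1}$, so that $s(t)$ is $n$ or $n+1$. Since
$d(x_n^{\tau_n})\ge v/3$, (V4) and \eqref{eq:decay} give
$|x_{n+1}^{\tau_n}|\le0.9^{\tau_n}$. By Lemma~\ref{lem:step}(b),
\begin{equation}\label{eq:early}
|x_{n+1}^t|\le0.9^{\tau_n}\,1.22^{\,t-\tau_n}.
\end{equation}
As $0.9\cdot1.22^{1/2}<1$, we get $\tau_{n+1}\ge\frac32\tau_n$.

For the same $t$ we have $x_n^{t+1}=g(x_n^t)+O_*(0.81^t)$, since
coordinate $n$ is either the clock or held. By Lemma~\ref{lem:family}(c)
it enters $I$ within a bounded number of steps, and therefore
\begin{equation}\label{eq:old}
d(x_n^t)=O_*(0.9^{\,t-\tau_n}).
\end{equation}
Coordinate $n-11$ is in the last row of \eqref{eq:table} for both $s=n$
and $s=n+1$, so $|x^t_{n-11}|\le0.52^{\,0.99t-\tau_n}$ by
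\eqref{eq:rest}. Thus for $t\ge1.2\tau_n$ the parameter of coordinate
$n+1$ is as close to $(1,0)$ as we like, and
\begin{equation}\label{eq:late}
|x_{n+1}^{t+1}|\ge\mu^{1/2}|x_{n+1}^t|\qquad
\text{for }1.2\tau_n\le t<\tau_{n+1}.
\end{equation}
Lemma~\ref{lem:volume}(b) at time $\lceil1.2\tau_n\rceil$ now gives
$\tau_{n+1}\le\rho\tau_n$.

For (a), use \eqref{eq:early} and \eqref{eq:late} with $n-1$ in place of
$n$. If $t\le1.2\tau_{n-1}$, the first gives
$|x_n^t|\le0.94^{\tau_{n-1}}$. For the other $t\in Q_n$, the second gives
$|x_n^t|\le\mu^{-\gamma\tau_n/2}$.

For (b), note that $g'\ge\frac14$ implies
$d(x_n^{t+1})\ge\frac14d(x_n^t)-O_*(0.81^t)$. By induction,
$d(x_n^t)\ge\frac v3\,5^{\tau_n-t}$ for $\tau_n\le t\le1.01\tau_n$. This
is larger than $0.9^{\tau_n}$, so $s(t)$ does not reach $n+1$ during
$B_n$. If $s(t)=n$, then (b) is \eqref{eq:decay}. If $s(t)=n-1$, then
$d(x^t_{n-1})=O_*(0.9^{\gamma\tau_{n-1}})$ by \eqref{eq:old}, and we use
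\eqref{eq:decay} and Lemma~\ref{lem:flat}(b).

By (a), (b) and \eqref{eq:table}, the estimate \eqref{eq:rest} applies on
$Q_n$ to the coordinates $n-9$ and $n-11$. So at the start of $T_n$ both
are at most $0.52^{0.29\tau_n}\le0.83^{\tau_n}$. During $T_n$ they grow
by a factor at most $L^{2\gamma\tau_n+1}\le L\cdot1.1^{\tau_n}$, and
$0.83\cdot1.1<1$. Finally, $n-12=(n-1)-11$, so this coordinate is
exponentially small at the end of $T_{n-1}$, and it decreases throughout
$B_n$. This proves (c).
\end{proof}

\section{Positive Lyapunov exponents}\label{sec_lyap}

The constant $c$ of Lemma~\ref{lem:timing} does not depend on $M$. We may
therefore require, as our last condition on $M$, that $cM\ge\log(26N)$.
Let $e_i$ be the standard basis vectors, and let $\mathbf B_n$ be the
inverse of the derivative of $F^{\#B_n}$ at $x^t$, where $t=\min B_n$.

\begin{lemma}\label{lem:block}
For large $n$ we have $\mathbf B_n=\mathbf Z_n+\mathbf E_n$, where
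\[
\|\mathbf Z_n\|\le5^{\tau_n},\qquad
\|\mathbf E_n\|\le5^{\tau_n}N^{-\tau_n/4},\qquad
\mathbf Z_{n+1}\mathbf Z_{n+2}\cdots\mathbf Z_{n+k}=0 .
\]
The inverse derivative along any initial segment of $B_n$ has norm at
most $2\cdot5^{\tau_n}$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_n$ and $\delta=e^{-cM\tau}$. By
Lemmas~\ref{lem:flat}(a) and \ref{lem:timing}(b),
$DF(x^t)=D\Phi_n(x^t)+O_*(\delta)$ on $B_n$. Let $(i,j)$ denote the
derivative of the $i$--th coordinate of $\Phi_n$ with respect to $x_j$.
By \eqref{eq:table}, the only off-diagonal entries are:
\begin{itemize}
\item $(n-8,n-10)$;
\item $(i,n)$ for $i=n+1,n-8,n-9,n-10$, each with a factor
$\omega'(x_n)$;
\item $(n-7,n)$ and $(n-7,n-9)$, with factors $\omega'(x_n)\phi(x_{n-9})$
and $\omega(x_n)\phi'(x_{n-9})$;
\item $(n+1,n-11)$ and $(n,n-12)$, with factors
$\omega(x_n)\theta'(x_{n-11})$ and $\theta'(x_{n-12})$.
\end{itemize}
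By Lemma~\ref{lem:timing}(a) and (c), the last two groups are
$O_*(\delta)$ on all of $B_n$, and the second group is $O_*(\delta)$ on
$Q_n$. Let $A_t$ be $D\Phi_n(x^t)$ with these $O_*(\delta)$ entries
replaced by $0$. Then $DF(x^t)^{-1}=A_t^{-1}+O_*(\delta)$.

The diagonal entries of $A_t$ are at least $\frac14$, and the longest
chain of off-diagonal entries is $n\to n-10\to n-8$. So for any interval
$[t_1,t_2)$ in $B_n$,
\begin{equation}\label{eq:crude}
\|A_{t_1}^{-1}\cdots A_{t_2-1}^{-1}\|\le O_*(\tau^2)\,4^{t_2-t_1}
\le5^\tau .
\end{equation}
Expanding the product in the error terms, we see that the true inverse
derivative along $[t_1,t_2)$ differs from this matrix by at most
\[
5^\tau\big((1+O_*(\delta)5^\tau)^{2\tau}-1\big)\le N^{-\tau}.
\]
This proves the last assertion. It also gives
$\|\mathbf B_n-\mathbf Q\mathbf T\|\le N^{-\tau}$, where $\mathbf Q$ and
$\mathbf T$ are the products \eqref{eq:crude} over $Q_n$ and $T_n$.

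For $t\in Q_n$ the matrix $A_t$ preserves the plane
$\Pi=\spn(e_{n-8},e_{n-10})$ and each of the other axes. Suppose that
$x^t$ is not exceptional. The driver has $b_{n-10}\ge\frac12$, so
$\partial F_{n-10}/\partial x_{n-10}\ge N/3$, and therefore
$|x^t_{n-10}|\ge1/N$. By \eqref{eq:switch}, $b_{n-8}\ge\frac12$ as well.
So both diagonal entries of the triangular matrix $A_t|_\Pi$ are at least
$N/3$. By Lemma~\ref{lem:volume}(a) this happens at least $0.29\tau$
times in $Q_n$, whence
\[
\|\mathbf Q|_\Pi\|\le O_*(\tau)\,4^{\#Q_n}N^{-0.29\tau}.
\]
Let $\mathbf Z_n$ be $\mathbf Q\mathbf T$ with the rows $n-8$ and $n-10$
replaced by zero, and put $\mathbf E_n=\mathbf B_n-\mathbf Z_n$. The two
norm estimates follow from the last display and \eqref{eq:crude}.

Both $\mathbf Q$ and $\mathbf T$ preserve $\Pi$, and
$\mathbf Te_n\in\Pi+\spn(e_n,e_{n+1},e_{n-9})$. Hence
\[
\mathbf Z_ne_{n-8}=\mathbf Z_ne_{n-10}=0,\qquad
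\mathbf Z_ne_n\in\spn(e_n,e_{n+1},e_{n-9}),
\]
and $\mathbf Z_ne_i$ is a multiple of $e_i$ for all other $i$. Say that
$e_i$ has \emph{age} $j\in\{0,\dots,k-1\}$ in block $n$ if
$i\equiv n-j \pmod k$, and list the ages in the order
\[
7,\ 6,\ \dots,\ 1,\ 0,\ k-1,\ k-2,\ \dots,\ 9,\ 8 .
\]
A basis vector of age $8$ or $10$ in block $n$ is killed by
$\mathbf Z_n$. One of age $0$ is sent to a combination of vectors of ages
$k-1$, $k-2$ and $8$ in block $n-1$. One of any other age $j$ is sent to
a multiple of the vector of age $j-1$ in block $n-1$. Thus each factor
moves the ages strictly forward in a list of length $k$, and a product of
$k$ consecutive factors vanishes.
\end{proof}

\begin{remark}
The entry $(n-7,n)$ is the reason for having a driver. If the clock
itself released the oldest held coordinate, this entry would not be
small. Age $0$ would then lead back to age $6$, and the last step of the
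proof would fail. The influence of the driver is harmless because it
acts within $\Pi$, all of which is being expanded.
\end{remark}

\begin{theorem}\label{thm:torus}
For every $k\ge15$ there is a rational self-map $F$ of $(\PP^1)^k$ which
is holomorphic near the torus $\T^k$ and preserves it, and a compact set
$U\subset\T^k$ with $\emptyset\ne F(U)\subset\operatorname{int}U$, such
that $F$ has no critical points in $U$ and for Lebesgue almost every
$x\in U$:
\begin{itemize}
\item[(a)] $\ulambda(x)\ge1$;
\item[(b)] the measures $\frac1t\sum_{j<t}\delta_{F^j(x)}$ do not
converge.
\end{itemize}
In particular $F|_U$ has no physical measure and no acip.
\end{theorem}

\begin{proof}
Take $F$, $U$ and $x$ as above. Since the product of the $\mathbf Z_m$
vanishes, Lemma~\ref{lem:block} gives, for large $n$,
\[
\|\mathbf B_{n+1}\cdots\mathbf B_{n+k}\|\le
N^{-\tau_{n+1}/4}\prod_{m=n+1}^{n+k}(2\cdot5^{\tau_m}).
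\]
Let $t\in B_{n+k+1}$. We use this estimate for the last $k$ complete
blocks before $t$, and the bound $2\cdot5^{\tau_m}$ for the earlier
blocks and the incomplete one. Finitely many initial steps contribute a
constant $C(x)$. By Lemma~\ref{lem:timing},
$\sum_{m\le n+k+1}\tau_m\le3\rho^k\tau_{n+1}+O(1)$ and
$t\le2\rho^k\tau_{n+1}$. Since $\log N\ge32\rho^k$,
\[
\|DF^t(x)^{-1}\|\le C(x)\,6^{3\rho^k\tau_{n+1}}N^{-\tau_{n+1}/4}
\le C(x)\,e^{-2\rho^k\tau_{n+1}}\le C(x)\,e^{-t}.
\]
This proves (a).

For (b), consider the continuous function $\sigma_0$. By
Lemma~\ref{lem:timing}(a),(b) and the proof of Lemma~\ref{lem:flat}, for
$t\in Q_n$ we have $\sigma_0(x^t)=1+o(1)$ if $k$ divides $n$, and
$\sigma_0(x^t)=o(1)$ otherwise. The interval $Q_n$ lies in $[0,\tau_n]$
and has at least $0.3\tau_n$ elements. So if the Birkhoff averages of
$\sigma_0$ converged, its averages over $Q_n$ would converge too, which
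they do not.

There is no physical measure by (b), and no acip by (b) and Birkhoff's
Ergodic Theorem.
\end{proof}

\begin{corollary}\label{cor:viana}
For every $k\ge15$ there is a compact non-singular real algebraic variety
$X$ of dimension $k$, and a real analytic map $f:X\to X$ with
semialgebraic graph, such that $\ulambda\ge1$ Lebesgue almost everywhere
on $X$, but $f$ has no physical measure and no acip.
\end{corollary}

\begin{proof}
With $R$ as in Proposition~\ref{prop:trap}, let
\[
X=\{(x,y)\in\T^k\times\R:y^2=R(x)\},\qquad
f(x,y)=\big(F(x),\sqrt{R(F(x))}\,\big).
\]
The variety $X$ is non-singular because $0$ is a regular value of $R$,
and $f$ is analytic because $R\circ F>0$ on $U$. The projection
$\pi:X\to U$ satisfies $\pi\circ f=F\circ\pi$, and it is a local
diffeomorphism outside the null set $\{y=0\}$. For $z$ outside this set,
\[
Df^t(z)^{-1}=D\pi(z)^{-1}\,DF^t(\pi(z))^{-1}\,D\pi(f^t(z)),
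\]
and the last factor is bounded. So (a) and (b) of Theorem~\ref{thm:torus}
hold for $f$ at almost every point of $X$.
\end{proof}

Properties (a) and (b) pass to iterates. To get a connected manifold, one
can restrict an iterate of $f$ to a periodic component of $X$.

\section{Complex volume}\label{sec_volume}

We turn to the conformal measure of exponent $2$. The notation in this
section is independent of what came before. We first observe that no
example can be found among the bounded orbits of a polynomial map. This
elementary fact may well be known.

\begin{proposition}\label{prop:bounded}
If $f:\C^k\to\C^k$ is holomorphic, then
$\limsup_n\frac1n\log\|Df^n(z)\|\le0$ for almost every $z$ with bounded
orbit.
\end{proposition}

\begin{proof}
Suppose not. By Fubini's Theorem and the Lebesgue Density Theorem, there
are $R,\chi>0$, a point $z$ and a unit vector $e$ with the following
properties. The maps $g_n(\zeta)=f^n(z+\zeta e)$ satisfy
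$\|g_n'(0)\|\ge e^{\chi n}$ infinitely often, and $0$ is a density point
of the closed set $\{\zeta\in\C:\sup_n\|g_n(\zeta)\|\le R\}$. Let $r_n$
be the radius of the largest disc about $0$ on which $\|g_j\|\le2R$ for
all $j\le n$. By Cauchy's estimate, $r_n\le2Re^{-\chi n}$ infinitely
often. So if $\ell\chi>\log2$, there are infinitely many $n$ with
$r_{n+\ell}\le r_n/2$. For each of them, choose $j\le n+\ell$ such that
$\|g_j\|$ attains the value $2R$ on $\{|\zeta|\le r_{n+\ell}\}$. The maps
$\zeta\mapsto g_j(r_{n+\ell}\zeta)$ are uniformly bounded on
$\{|\zeta|<2\}$. The norm of any limit attains the value $2R$, and yet is
at most $R$ by the density property. This is a contradiction.
\end{proof}

For rational maps the situation is different. Derivatives are measured in
the product of the spherical metrics.

\begin{theorem}\label{thm:volume}
For every $k\ge10$ there is a dominant rational self-map $F$ of
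$(\PP^1)^k$, with rational coefficients, such that the following set $E$
has positive volume: $E$ consists of the points $z$ such that $F$ is
locally biholomorphic along the orbit of $z$, $\ulambda(z)\ge1$, and the
orbit eventually stays outside each compact subset of $(\C^*)^k$.
Normalised volume on $E$ is a $2$--conformal measure which has no acip.
\end{theorem}

The last sentence follows from the rest. Indeed, $E$ is completely
invariant up to null sets, and it has measure zero for any acip by the
Poincar\'e Recurrence Theorem. Taking products with a Latt\`es map, we
may assume that $k=10$.

Let $N=2^{20}$, let $\wp$ be the Weierstrass function with
$\wp'^2=4\wp^3-4\wp$, and let $L$ be the Latt\`es map defined by
$L(\wp(\zeta))=\wp(N\zeta)$, see \cite{Mil}. It has degree $N^2$ and
rational coefficients, and it multiplies the \emph{flat metric}
$|dz|/|z^3-z|^{1/2}$ by $N$. Write $L(z)=zP(z)/Q(z)$ with
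$P,Q\in\Z[z]$. Let $S$ be the finite set made of $0,\pm1,\infty$, their
preimages under $L$, and the zeros of $P$ and $Q$.

We use coordinates $(u_j,w_j)$, $j\in\Z/5\Z$, and the abbreviation
$z^{[\sigma]}=1-\sigma+\sigma z$, which agrees with $z^\sigma$ for
$\sigma=0,1$. For a large integer $M$, put
\[
u=\prod_ju_j,\quad e_j=\frac{u^M}{u^M+w_j^{6M}},\quad
\sigma_j=e_j(1-e_{j-1}),\quad \kappa_j=\sigma_j(1-e_{j+1}),
\]
and define $F$ by
\begin{align*}
u_j&\mapsto u_j\cdot\frac{P(u_j)^{[\sigma_{j+2}]}}{Q(u_j)^{[\sigma_{j+2}]}}
\cdot\frac{2^{[\sigma_{j+1}]}}{2^{[\sigma_{j-2}]}\,8^{[\kappa_{j-2}]}},\\
w_j&\mapsto w_j\cdot\frac{P(w_j)^{[\sigma_{j+2}]}}{Q(w_j)^{[\sigma_{j+2}]}}
\cdot\frac{u_j^{[\sigma_{j-1}]}\,u_j^{[\kappa_{j-1}]}}{u_j^{[\sigma_j]}} .
\end{align*}

Divide the times $t\ge0$ into consecutive \emph{phases}
$n=n_0,n_0+1,\dots$, where phase $n$ has $n$ steps, numbered
$i=0,\dots,n-1$. If $t$ is step $i$ of phase $n$, we introduce new
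coordinates $(\xi_j,\eta_j)$ through the monomial map
\[
\Psi_t:\qquad u_j=2^{-a_j}\xi_j,\qquad w_j=u_j^{b_j}\eta_j ,
\]
with the following exponents. Here $\epsilon=0$ if $i=0$, and
$\epsilon=1$ otherwise.
\[
\begin{array}{c|ccccc}
j&n&n+1&n+2&n+3&n+4\\ \hline
a_j&n+1&n+2&i+3\epsilon&0&n-i\\
b_j&n-i&i+\epsilon&0&0&0
\end{array}
\]
So $b_n$ counts down the present phase, while $b_{n+1}$ counts up to the
length of the next. Put $R_t=\Psi_{t+1}^{-1}\circ F\circ\Psi_t$, and let
$R_t^0$ be the map which applies $L$ to $\xi_{n+3}$ and $\eta_{n+3}$ and
fixes the other coordinates. Let $\Gamma_n$ be the set of points whose
ten coordinates are at spherical distance at least $2^{-n/10}$ from $S$.

\begin{lemma}\label{lem:counter}
If $M$ and then $n_0$ are large, the following hold for each $t$ in phase
$n\ge n_0$.
\begin{enumerate}
\item[(a)] $F$ is holomorphic near $\Psi_t(\Gamma_n)$. In flat
coordinates, $\|DR_t-D_t\|\le N^{-2n}$ on $\Gamma_n$, where $D_t$ is
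diagonal, with entries $\pm N$ for the pair $n+3$ and $\pm1$ for the
others.
\item[(b)] Every point has at most $N^4$ preimages under $R_t$ in
$\Gamma_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $C$ denotes constants depending only on $L$. Let
$\Gamma_n'$ be defined like $\Gamma_n$, with half the distance. There the
moduli of $\xi_j,\eta_j$ lie between $C^{-1}2^{-n/10}$ and $C2^{n/10}$.
Since $\sum_ja_j=3n+3+3\epsilon$, we have
$C^{-1}2^{-3.5n}\le|u|\le C2^{-2.5n}$. If $b_j>0$, then $a_j>n$, so
$|w_j|\le C2^{-0.8n}$ and $|w_j^6/u|\le C2^{-1.3n}$. If $b_j=0$, then
$|w_j^6/u|\ge C^{-1}2^{1.9n}$. Hence $e_j$ is within $2^{-Mn}$ of $1$ if
$b_j>0$, and within $2^{-Mn}$ of $0$ if $b_j=0$.

Replace each $e_j$ by this ideal value. Then $\sigma_n=1$,
$\kappa_n=1-\epsilon$, and all other $\sigma_j$ and $\kappa_j$ vanish.
The map then divides $w_n$ by $u_n$, multiplies $w_{n+1}$ by
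$u_{n+1}^{2-\epsilon}$, divides $u_{n+2}$ by $2^{4-3\epsilon}$, applies
$L$ to the pair $n+3$, and doubles $u_{n+4}$. By the table, including the
passage from $i=n-1$ to the next phase, this ideal map is
$\Psi_{t+1}\circ R_t^0\circ\Psi_t^{-1}$.

In each factor $z^{[\sigma]}$ of $F$ we have $|z|\le2^{Cn}$. If the ideal
value of $\sigma$ is $1$, then also $|z|\ge2^{-Cn}$, because $S$ contains
the zeros of $P$ and $Q$. So each factor equals its ideal value up to a
relative error $2^{(C-M)n}$. Passing to the coordinates $\xi_j,\eta_j$
multiplies relative errors by $O(n)$. Thus $F$ is holomorphic on
$\Psi_t(\Gamma_n')$, and on $\Gamma_n'$ each coordinate of $R_t$ equals
that of $R^0_t$ up to a relative error $2^{(C-M)n}$.

The coordinates of points in $\Gamma_n'$ and in $R_t^0(\Gamma_n')$ are at
distance at least $2^{-Cn}$ from $\{0,\pm1,\infty\}$. So each
$z\in\Gamma_n$ is the centre of an embedded flat polydisc in $\Gamma_n'$
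of radius $2^{-Cn}$, on which $R_t^0$ is affine with derivative $D_t$ and
$R_t$ differs from it by at most $2^{(C-M)n}$. For large $M$, Cauchy's
estimate gives the bound in (a) on the concentric polydisc of half the
radius. In particular $R_t$ is injective there.

If $z\in\Gamma_n$ and $R_t(z)=y$, it follows that there is $\tilde z$
within $2^{(C-M)n}$ of $z$ with $R_t^0(\tilde z)=y$. By the injectivity
just proved, different $z$ give different $\tilde z$. As $R_t^0$ has
degree $N^4$, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Let $m$ be the normalised volume of the flat metric on $(\PP^1)^{10}$. It
is equivalent to spherical volume, and the complement of $\Gamma_n$ has
measure at most $C2^{-n/10}$. By Lemma~\ref{lem:counter}(a) the Jacobian
of $R_t$ with respect to $m$ is at least $N^4/(1+2^{-n})$ on $\Gamma_n$.
Together with (b), this gives
\[
(R_t)_*(m|_{\Gamma_n})\le(1+2^{-n})\,m .
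\]
Write $z^t=R_{t-1}\circ\dots\circ R_0(z)$, and let $n(t)$ be the phase of
$t$. Let $E_t$ be the set of $z$ with $z^j\in\Gamma_{n(j)}$ for all
$j<t$. For large $n_0$, the image of $m|_{E_t}$ under $z\mapsto z^t$ has
density at most $\prod_{n\ge n_0}(1+2^{-n})^n\le2$. Therefore
$E_\infty=\bigcap_tE_t$ satisfies
\[
m(E_\infty)\ge1-2C\sum_{n\ge n_0}n\,2^{-n/10}>0 .
\]
We show that $\Psi_0(E_\infty)\subset E$. Let $z\in E_\infty$. Then
$F^t(\Psi_0(z))=\Psi_t(z^t)$, and by Lemma~\ref{lem:counter}(a) $F$ is
locally biholomorphic along this orbit. In particular $F$ is dominant. In
phase $n$ we have $|u_n|\le C2^{-0.9n}$, so the orbit leaves every
compact subset of $(\C^*)^{10}$ for good.

It remains to estimate the derivative. During the five phases
$n,\dots,n+4$, which take $5n+10$ steps, each pair is expanded at least
$n$ times. Since $\|D_t^{-1}\|\le1$, the inverse derivative over these
phases has flat norm at most $N^{-n}+O(nN^{-2n})\le2N^{-n}$. Hence, with
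$n=n(t)$,
\[
\|D(R_{t-1}\circ\dots\circ R_0)(z)^{-1}\|\le N^{-t/5+O(n)}
=2^{-4t+O(n)} .
\]
Next we bound $D\Psi_t^{-1}$, from the spherical to the flat metric, by
passing through the metric $|dz/z|$. All coordinates of $\Psi_t(z^t)$ and
their reciprocals are at most $2^{1.1n^2+O(n)}$ in modulus, and this
bounds the first change of metric. In the metric $|dz/z|$ the derivative
of $\Psi_t^{-1}$ has norm $O(n)$. The last change of metric costs
$2^{O(n)}$ on $\Gamma_n$. Since $n^2=2t+O(n)$,
\[
\|DF^t(\Psi_0(z))^{-1}\|\le2^{2.2t-4t+O(\sqrt t\,)} .
\]
So $\ulambda(\Psi_0(z))\ge1.8\log2>1$.
\end{proof}

\section*{Appendix}

Here we construct the family of Lemma~\ref{lem:family}. We first build it
from trigonometric polynomials, and then make it rational.

\begin{proof}[Proof of Lemma~\ref{lem:family}]
There is an odd trigonometric polynomial $p$ with $-\frac14<p'<0.7$ and
$p'(0)>\frac12$, such that $H(x)=\frac x2+p(x)$ has a first positive
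fixed point $v_0<\frac1{10}$, at which $p'(v_0)<0$. To see this, let
$\eps$ be small and take first a smooth odd periodic $p$ whose derivative
is non-increasing on $[0,\frac12]$, equal to $0.6$ on $[0,\eps]$ and
constant on $[1.1\eps,\frac12]$. That constant is negative and $O(\eps)$.
The function $H(x)-x$ is concave on $[0,\frac12]$ and positive at
$1.1\eps$, so its positive zero lies beyond $1.1\eps$, and it is
$O(\eps)$. Now approximate $p$ in the $C^1$ norm.

Choose $v_1\le v_0/5$ with $p'<0$ on $[v_0-2v_1,v_0+2v_1]$, and choose
$\mu>1$ smaller than the infimum of $H(x)/x$ on $(0,v_0-\frac12v_1]$. Any
odd map $g$ which is sufficiently $C^1$ close to $H$ on
$[-\frac14,\frac14]$ satisfies (c), for some $v$ close to $v_0$.

Given $N$, let $\psi(x)=c_m\int_0^x\sin^{2m}\pi y\,dy$, where $m$ is
large and $c_m$ is such that $\psi(1)=1$. Put
\[
h(x)=\tfrac x2+(N-\tfrac12)\psi(x),\qquad
G_0(x;a,b)=(1-b)h(x)+bNx+ap(x),
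\]
and $\Delta=\{\psi'\ge1\}$. The function $P=G_0-Nx$ is an odd
trigonometric polynomial in $x$ and is affine in $a,b$. For a large
integer $\ell$, define
\[
G=Nx+\frac\ell\pi\arctan\frac{\pi P}\ell,\qquad\text{so that}\qquad
e^{2\pi iG}=e^{2\pi iNx}\Big(\frac{\ell+i\pi P}{\ell-i\pi P}\Big)^\ell .
\]
This has the required form. As $\ell\to\infty$, $G\to G_0$ in the $C^1$
norm, uniformly for $a,b\ge0$ with $a+b\le1$.

As $m\to\infty$, the length of $\Delta$ and the integral of $\psi'$ over
$\T\setminus\Delta$ tend to $0$, and $\psi'\to0$ uniformly on
$[-\frac14,\frac14]$. So $h(x)\to\frac x2$ uniformly on
$[-\frac12,\frac12]\setminus\Delta$, and
$G_0(x;a,0)\to\frac x2+ap(x)$ in the $C^1$ norm on $[-\frac14,\frac14]$.
This gives (b) and (c) when $m$ and then $\ell$ are large.

Let $u=(1-b)h'+bN\ge\frac12$, so that $G_0'=u+ap'$. As
$-\frac14<p'<0.7$, for large $\ell$ we have
\[
u-\tfrac14\le G'\le u+0.7,\qquad\text{and so}\qquad u/3\le G'\le3u .
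\]
Since $u\ge N/2$ if $x\in\Delta$ or $b\ge\frac12$, this proves (a).

For (d), note that $u$ is monotone on $[0,\frac12]$ and on
$[\frac12,1]$. Let $J$ be a subinterval of one of these, and let
$x_1,\dots,x_n$ be any preimages of $y$ in $J$, listed in the direction
in which $u$ increases. The integral of $G'$ between $x_j$ and $x_{j+1}$
is at least $1$, so
\[
1\le3u(x_{j+1})|x_{j+1}-x_j|\le9G'(x_{j+1})|x_{j+1}-x_j| .
\]
Hence $\sum_j1/G'(x_j)\le1/G'(x_1)+9|J|$. Applied to the two halves of
the circle, this bounds the sum of $1/G'$ over all preimages by $17$.
Applied to the four intervals of length $2/N$ adjacent to $0$ and
$\frac12$, it bounds the sum over the preimages with $w=N$ by
$4(4/N+18/N)=88/N$. The weighted sum is therefore at most $105$.
\end{proof}

\end{document}
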